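\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,array}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\ein}{\mathsf{in}}
\newcommand{\eout}{\mathsf{out}}
\newcommand{\eid}{\mathsf{id}}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The metabelian kernel of a finite monoid is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct three finitely generated subgroups of a free group whose product has a non-recursive closure in the pro-metabelian topology. Hence no algorithm computes the metabelian kernel of a finite monoid, or decides whether a finite metabelian group separates two regular languages. We determine all the varieties of metabelian groups for which such algorithms exist.
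\end{abstract}

\begin{small}
\begin{center}\textbf{R\'esum\'e}\end{center}

Le noyau m\'etab\'elien d'un mono\"ide fini n'est pas calculable. On d\'etermine les vari\'et\'es de groupes m\'etab\'eliens pour lesquelles le noyau correspondant l'est.
\end{small}

\medskip

\noindent{\em Keywords}: profinite topologies; metabelian groups; kernels of finite monoids; separation of regular languages.

\smallskip

\noindent{\em MSC 2020}: 20E18, 20F10, 20M07 (20E10, 20F16, 68Q70).

\section*{Introduction}

This article concerns the {\em kernel problem} for a pseudovariety $\V$ of finite groups: given a finite monoid, find the elements that no group of $\V$ can tell apart from the identity. It amounts to recognising whether $1$ lies in the closure of a regular language for the pro-$\V$ topology of a free group. The problem comes from the decomposition theory of finite semigroups (see \cite{HMPR}), and it is closely tied to the separation problem for regular languages (see \cite{PZ}). For the class of all finite groups it was the subject of Rhodes' type~II conjecture. That conjecture was proved by Ash \cite{Ash} and, through the topological approach of Pin and Reutenauer \cite{PR}, by Ribes and Zalesskii \cite{RZ1}. Algorithms were then found for $p$-groups \cite{RZ2}, abelian groups \cite{Del} and nilpotent groups \cite{ASS}. In the other direction, Auinger and Steinberg \cite{AS} built pseudovarieties of solvable groups, one of them consisting of metabelian groups, which have decidable membership and an undecidable extension problem for partial permutations. These examples, like the pseudovarieties of semigroups in \cite{RS}, are constructed for the purpose.

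For the pseudovariety $\M$ of {\em all} finite metabelian groups, the kernel problem has to our knowledge remained open, and the known results were positive. Coulbois \cite{Cou} proved that finitely generated subgroups of free metabelian groups are profinitely closed. Building on this, Marion, Silva and Tracey \cite{MST} showed that membership in the pro-metabelian closure of a finitely generated subgroup of a free group is decidable. To compute kernels one must pass from one subgroup to a product of several. We show that this is impossible, already for three factors.

\paragraph*{Statement of the results}

For a prime $p$, let $\M_p\subset\M$ be the pseudovariety of finite groups whose derived subgroup is an elementary abelian $p$-group. We write $\Cl_\V$ for closure in the pro-$\V$ topology.

\begin{thi}\label{th1}
Let $F$ be a free group of finite rank at least $9$. There are finitely generated subgroups $H_1$, $H_2$, $H_3$ of $F$ such that
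$$\Cl_\M(H_1H_2H_3)$$
is not recursively enumerable. The same holds for $\Cl_\V(H_1H_2H_3)$ whenever $\V$ is a pseudovariety with $\M_p\subset\V\subset\M$ for some prime $p$.
\end{thi}

It follows that the kernel problem and the separation problem are undecidable for all these pseudovarieties (Corollary~\ref{cor-ker}). For classes of metabelian groups defined by laws, we obtain a complete answer.

\begin{thi}\label{th2}
Let $\mathfrak{V}$ be a variety of metabelian groups and $\V$ the class of its finite members. The following are equivalent.
\begin{enumerate}
\item The $\V$-kernel of a finite monoid is computable.
\item It is decidable whether two regular languages are $\V$-separable.
\item It is decidable, given an element $w$ and a rational subset $L$ of a free group of finite rank, whether $w\in\Cl_\V(L)$.
\item For no prime $p$ does $\mathfrak{V}$ contain the wreath product $(\Z/p)\wr\Z$.
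\item Every finitely generated group of $\mathfrak{V}$ is virtually nilpotent.
\end{enumerate}
\end{thi}

Theorem~\ref{th1} is proved in Section~\ref{s2}. We run a counter machine with registers in a finite field, in such a way that an overflow blocks the computation; this is prepared in Section~\ref{s1}. A product of three subgroups encodes a linear system whose unknowns lie in two subrings of a Laurent polynomial ring. An accepting computation gives a linear obstruction to solving the system in a suitable finite quotient. If there is none, idempotents solve the system in every finite quotient. Section~\ref{s3} contains the applications to monoids and languages, the proof of Theorem~\ref{th2}, and the passage to larger derived lengths.

The use of counter machines in group theory is classical: see Kharlampovich \cite{Kha} for solvable groups and Slobodskoi \cite{Slo} for finite groups. Lohrey and Steinberg \cite{LS} proved, by means of tilings, that membership in rational subsets of a free metabelian group is undecidable. Their result concerns the subsets themselves, not their closures.

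\paragraph*{Notation and background}

A {\em pseudovariety} of groups is a class of finite groups closed under subgroups, quotients and finite products. If $L$ is a subset of a free group $F$, then $w\in\Cl_\V(L)$ means that $\psi(w)\in\psi(L)$ for every homomorphism $\psi$ from $F$ to a group of $\V$. The {\em rational} subsets of $F$ are obtained from the finite ones by unions, products and generation of submonoids.

Two languages $L_1,L_2\subset X^*$ are {\em $\V$-separable} if they have disjoint images under some morphism from $X^*$ to a group of $\V$. Viewing $X^*$ inside the free group on $X$, we have
\begin{equation}\label{eq-sep}
L_1,\ L_2\text{ are not $\V$-separable}\iff 1\in\Cl_\V(L_1L_2^{-1}).
\end{equation}
A {\em relational morphism} from a finite monoid $S$ to a group $G$ is a submonoid of $S\times G$ which projects onto $S$. The {\em $\V$-kernel} $\K_\V(S)$ is the set of $a\in S$ such that $(a,1)$ belongs to every relational morphism from $S$ to a group of $\V$. Let $\eta:X^*\to S$ be a surjective morphism. Every relational morphism to $G$ contains the image of $(\eta,\psi)$ for some $\psi:X^*\to G$, and each such image is a relational morphism. Hence the well-known formula
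\begin{equation}\label{eq-ker}
a\in\K_\V(S)\iff 1\in\Cl_\V(\eta^{-1}(a)).
\end{equation}

We write $G'$, $G''$ and $G^{(d)}$ for the terms of the derived series of a group $G$.

\section{Preliminaries on counter machines over a field}\label{s1}

A {\em three-counter machine} has a finite set $Q_0$ of states, among which are an initial state $q_1$ and a different final state $q_\infty$. It has three counters with values in $\mathbb{N}$. Each state $q\neq q_\infty$ carries exactly one instruction, of one of two kinds:
\begin{itemize}
\item add $1$ to counter $i$ and go to $q'$;
\item if counter $i$ is zero, go to $q'$; otherwise subtract $1$ from it and go to $q''$.
\end{itemize}
The machine {\em accepts} $a\in\mathbb{N}$ if it leads from $(q_1;a,0,0)$ to $(q_\infty;0,0,0)$. Every recursively enumerable subset of $\mathbb{N}$ is the set accepted by such a machine. Indeed, by Minsky's theorem \cite[Chapter~14]{Min}, two counters suffice when the input is given as $2^a$. With a third counter one can first compute $2^a$ from $a$, and the counters can be emptied at the end.

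We fix a recursively enumerable, non-recursive set $\PP$ of primes, and a machine whose accepted set is $\{\ell-2\,|\,\ell\in\PP\}$. We add a new state $q_0$, which will load the input, and put $Q=Q_0\sqcup\{q_0\}$.

The following table defines finitely many {\em transitions}. Each has a source and a target in $Q$, and equations in variables $r$, $t$, $u=(u_1,u_2,u_3)$, $v=(v_1,v_2,v_3)$. In each line we add the equation $v_j=u_j$ for every index $j$ which does not appear.
$$\begin{array}{l|l|l}
 & \text{source}\to\text{target} & \text{equations}\\ \hline
\text{increment counter }i & q\to q' & v_i=tu_i+1\\
\text{counter }i\text{ is zero} & q\to q' & u_i=v_i=1\\
\text{decrement counter }i & q\to q'' & u_i=tv_i+1\\
\text{load} & q_0\to q_0 & v_1=tu_1+1,\quad u_2=rv_2+1\\
\text{end of loading} & q_0\to q_1 & u_2=v_2=1
\end{array}$$

Let $k$ be a field. A {\em configuration} over $k$ is a tuple $(q;\rho,\tau,\alpha)$ with $q\in Q$, $\rho,\tau\in k^\times$ and $\alpha\in(k^\times)^3$. It is essential that all coordinates be {\em non-zero}. A configuration $(q';\rho,\tau,\beta)$ is a {\em successor} of it if $(r,t,u,v)=(\rho,\tau,\alpha,\beta)$ satisfies the equations of some transition from $q$ to $q'$. The {\em initial} configurations are
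$$\iota(\rho,\tau)=\big(q_0;\rho,\tau,(1,-\rho^{-1},1)\big),$$
and the {\em accepting} ones are the $(q_\infty;\rho,\tau,(1,1,1))$ with $\rho\neq1$. A configuration is {\em winning} if it leads to an accepting one in finitely many steps, possibly none.

\begin{lm}\label{lm-det}
A configuration has at most one successor. If $c'$ is the successor of $c$, then $c$ is winning if and only if $c'$ is. Being winning is not affected by an extension of the field.
\end{lm}

\begin{proof}
For a given transition, the equations determine $\beta$ as a rational function of $\rho$, $\tau$ and $\alpha$. When two transitions leave the same state, one of them requires $\alpha_i=1$. The other requires $\alpha_i-1$ to be $\tau\beta_i$ or $\rho\beta_i$, hence non-zero. This proves the first and third assertions. The second follows, since an accepting configuration has no successor.
\end{proof}

\begin{pr}\label{pr-sim}
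Let $\ell$ be a prime.
\begin{enumerate}
\item If, over some field, $\iota(\rho,\tau)$ is winning and $\rho^\ell=1$, then $\ell\in\PP$.
\item If $\ell\in\PP$ and $p\neq\ell$ is a prime, then over some finite field of characteristic $p$ there is a winning configuration $\iota(\rho,\tau)$ with $\rho^\ell=1$.
\end{enumerate}
\end{pr}

\begin{proof}
For $z\in k^\times$ and $a\in\mathbb{N}$, put $[a]_z=1+z+\dots+z^a$. Thus $[0]_z=1$ and $[a+1]_z=z[a]_z+1$. Suppose that $\rho$ has order $\ell$, and consider the run starting at $\iota(\rho,\tau)$.

We have $[a]_\rho\neq0$ for $a\leq\ell-2$, and $[\ell-1]_\rho=0$. Therefore $[\ell-2]_\rho=-\rho^{-1}$, and $[a]_\rho\neq1$ for $1\leq a\leq\ell-2$. After $j\leq\ell-2$ loading steps the registers are thus $([j]_\tau,[\ell-2-j]_\rho,1)$. Either the run is blocked because some $[j]_\tau$ vanishes, or it reaches the state $q_1$ with registers $([\ell-2]_\tau,1,1)$.

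Say that $(q;\rho,\tau,\alpha)$, with $q\in Q_0$, {\em represents} the machine configuration $(q;a_1,a_2,a_3)$ if $\alpha_i=[a_i]_\tau$ for all $i$ and $[b]_\tau\neq0$ for all $b\leq\max_i a_i$. The configuration just reached represents $(q_1;\ell-2,0,0)$. In a representing configuration, $\alpha_i=1$ if and only if $a_i=0$, because $[a_i]_\tau-1=\tau[a_i-1]_\tau\neq0$ when $a_i>0$. So the successor, if it exists, represents the next configuration of the machine. For $q\neq q_\infty$, it fails to exist only when counter $i$ is to be incremented and $[a_i+1]_\tau=0$.

Under the hypothesis of the first assertion we have $\rho\neq1$, so $\rho$ has order $\ell$. The run ends at a configuration representing $(q_\infty;0,0,0)$, whence $\ell\in\PP$.

For the second, let $N$ bound the counters in the computation accepting $\ell-2$. Choose a finite field of characteristic $p$ containing an element $\rho$ of order $\ell$ and an element $\tau$ of order greater than $N+1$. Then $[b]_\tau\neq0$ for $b\leq N$, so the run is not blocked before it reaches an accepting configuration.
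\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{s2}

\paragraph*{The additive groups $N_\ell$}

Let $R$ be the ring of Laurent polynomials over $\Z$ in the nine variables
$$(z_1,\dots,z_9)=(s,r,t,u_1,u_2,u_3,v_1,v_2,v_3).$$
Let $R_u$ be the subring of Laurent polynomials in $r,t,u_1,u_2,u_3$, and $R_v$ that of Laurent polynomials in $r,t,v_1,v_2,v_3$. For $f\in R_u$, let $\tilde f\in R_v$ be obtained by substituting $v$ for $u$. For $a,m\geq1$, let $I_{a,m}$ be the ideal $(a,z_1^m-1,\dots,z_9^m-1)$ of $R$, which has finite index.

Put $Q_*=Q\sqcup\{*\}$. Let $E$ be the finite set consisting of the transitions, of symbols $\eid_q$ for $q\in Q_*$, and of two symbols $\ein$ and $\eout$. To each $e\in E$ we attach an ideal $J_e$ of $R$ with a finite set of generators. For a transition, these are $s-1$ and the equations of $e$. The others are as follows, where $u-v$ stands for the three differences $u_i-v_i$:
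\begin{align*}
J_{\eid_q}&=(s-1,\ u-v),\\
J_\ein&=(s-r,\ u-v,\ u_1-1,\ ru_2+1,\ u_3-1),\\
J_\eout&=(s-r+1,\ u_1-1,\ u_2-1,\ u_3-1).
\end{align*}

We regard $E$ as the basis of the free module $R^E$, and write $y_e$ for the coordinates of $y\in R^E$. For $q\in Q$, put
$$a_q=\eid_q+\sum_{e\text{ of source }q}e+\delta_{q,q_0}\,\ein+\delta_{q,q_\infty}\,\eout,\qquad b_q=\eid_q+\sum_{e\text{ of target }q}e,$$
where the sums run over transitions. Put also $a_*=b_*=\eid_*+\ein$.

\begin{nota}
We consider the additive subgroups
$$B_1=\sum_{q\in Q_*}R_u\,a_q,\qquad B_2=\sum_{e\in E}J_e\,e,\qquad B_3=\sum_{q\in Q_*}R_v\,b_q$$
of $R^E$, and set $N_\ell=B_1+B_2+s^\ell B_3$.
\end{nota}

Recall that a finite commutative ring is a product of local rings. Its idempotents are therefore determined by their images in the residue fields, and these images can be prescribed arbitrarily in $\{0,1\}$.

\begin{pr}\label{pr-yes}
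If $\ell$ is a prime outside $\PP$, then $\eout\in N_\ell+I_{m,m}R^E$ for every $m\geq1$.
\end{pr}

\begin{proof}
Write $I=I_{m,m}$, and let $\Lambda$ be the finite ring $R_u/(I\cap R_u)$. In each residue field of $\Lambda$, the variables $r,t,u$ have non-zero images $\rho,\tau,\alpha$. For $q\in Q$, take the idempotent of $\Lambda$ whose image in this field is $1$ exactly when $(q;\rho,\tau,\alpha)$ is winning, and lift it to $f_q\in R_u$. By Lemma~\ref{lm-det}, the same rule gives the image of $f_q$ under any homomorphism from $\Lambda$ to a field. Both $f_q$ and $\tilde f_q$ are idempotent modulo $I$.

Let $\Lambda_0=\Lambda/(u_1-1,ru_2+1,u_3-1)$, and consider one of its local factors. Either $r^\ell-1$ is invertible there, or $\rho^\ell=1$ in the residue field. In the second case $\iota(\rho,\tau)$ is not winning, by Proposition~\ref{pr-sim}, so the idempotent $f_{q_0}$ is zero in this factor. We can therefore choose $f_*\in R_u$ such that
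\begin{equation}\label{eq-div}
f_{q_0}=(r^\ell-1)f_*\quad\text{in }\Lambda_0.
\end{equation}

Set
$$y=\sum_{q\in Q_*}f_q\,a_q-s^\ell\sum_{q\in Q_*}\tilde f_q\,b_q\ \in B_1+s^\ell B_3.$$
It suffices to show that the image of $y_e$ in the finite ring $R/(I+J_e)$ is $1$ for $e=\eout$ and $0$ for all other $e$.

For $e=\eid_q$, the coordinate $f_q-s^\ell\tilde f_q$ belongs to $J_e$.

For a transition $e$ from $q$ to $q'$, the coordinate is congruent to $f_q-\tilde f_{q'}$. In any residue field of $R/(I+J_e)$, the images of the variables give a configuration $(q;\rho,\tau,\alpha)$ and its successor $(q';\rho,\tau,\beta)$. By Lemma~\ref{lm-det}, the idempotents $f_q$ and $\tilde f_{q'}$ have the same image in this field. Hence they are equal in $R/(I+J_e)$.

For $e=\ein$, the coordinate $f_{q_0}+f_*-s^\ell\tilde f_*$ is congruent to $f_{q_0}+(1-r^\ell)f_*$. This vanishes by~(\ref{eq-div}), since $R_u\to R/(I+J_\ein)$ factors through $\Lambda_0$.

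For $e=\eout$, the coordinate is the idempotent $f_{q_\infty}$. In a residue field of $R/(I+J_\eout)$ we have $\alpha=(1,1,1)$, and $\rho-1$ is the image of the unit $s$. So $(q_\infty;\rho,\tau,\alpha)$ is accepting, and this idempotent is $1$.
\end{proof}

\begin{pr}\label{pr-no}
If $\ell\in\PP$ and $p\neq\ell$ is a prime, there is an $m\geq1$ such that $\eout\notin N_\ell+I_{p,m}R^E$.
\end{pr}

\begin{proof}
Take $k$, $\rho$, $\tau$ as in the second part of Proposition~\ref{pr-sim}, and let $m$ be the order of $k^\times$. Let $(q(i);\rho,\tau,\alpha^{(i)})$, for $0\leq i\leq n$, be the run from $\iota(\rho,\tau)$ to an accepting configuration. Let $e_i$ be the transition used at the $i$-th step. For $f\in R$, write $f(\sigma;i,j)$ for its value at
$$(s,r,t,u,v)=(\sigma,\rho,\tau,\alpha^{(i)},\alpha^{(j)}).$$
Define an additive map $\lambda:R^E\to k$ by
\begin{align*}
\lambda(y)={}&y_\eout(\rho-1;n,n)+\sum_{i=1}^n\Big(y_{e_i}(1;i-1,i)-y_{\eid_{q(i)}}(1;i,i)\Big)\\
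&-y_\ein(\rho;0,0)+y_{\eid_*}(1;0,0).
\end{align*}
Each coordinate $y_e$ is evaluated only at zeros of $J_e$ in $(k^\times)^9$. Hence $\lambda$ vanishes on $B_2$ and on $I_{p,m}R^E$.

Let $y=\sum f_qa_q\in B_1$. Put $\phi_i=f_{q(i)}(\rho,\tau,\alpha^{(i)})$ and $\phi_*=f_*(\rho,\tau,\alpha^{(0)})$. Then
$$\lambda(y)=\phi_n+\sum_{i=1}^n(\phi_{i-1}-\phi_i)-(\phi_0+\phi_*)+\phi_*=0.$$
Let $y=s^\ell\sum g_qb_q\in s^\ell B_3$, and define $\gamma_i$ and $\gamma_*$ from the $g_q$ in the same way. Since $\rho^\ell=1$,
$$\lambda(y)=\sum_{i=1}^n(\gamma_i-\gamma_i)-\rho^\ell\gamma_*+\gamma_*=0.$$
Thus $\lambda$ vanishes on $N_\ell+I_{p,m}R^E$, while $\lambda(\eout)=1$.
\end{proof}

\paragraph*{The subgroups $H_1$, $H_2$, $H_3$}

Let $x_1,\dots,x_n$ be a basis of $F$, where now $n\geq9$ denotes the rank. Put $h=|E|+1$, and choose a bijection $j:E\to\{1,\dots,h-1\}$. We attach elements of $F$ to the variables of $R$ and to the basis $E$ by
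$$\hat z_1=\hat s=x_1^h,\qquad\hat z_i=x_i\quad(2\leq i\leq9),\qquad\hat e=x_1^{j(e)}x_2\,x_1^{-j(e)}x_2^{-1}\in F'.$$
For a monomial $\mu=z_1^{n_1}\cdots z_9^{n_9}$, put $\hat\mu=\hat z_1^{n_1}\cdots\hat z_9^{n_9}$. For $y=\sum n_{\mu,e}\,\mu e\in R^E$, let $\hat y\in F'$ be the product of the elements $\hat\mu\,\hat e^{\,n_{\mu,e}}\hat\mu^{-1}$, in some fixed order.

\begin{nota}
We set
\begin{align*}
H_1&=\langle\,\hat r,\hat t,\hat u_1,\hat u_2,\hat u_3,\ \hat a_q\ (q\in Q_*)\,\rangle,\\
H_2&=\langle\,\hat z_1,\dots,\hat z_9,\ \widehat{fe}\ (e\in E,\ f\text{ one of the given generators of }J_e)\,\rangle,\\
H_3&=\langle\,\hat r,\hat t,\hat v_1,\hat v_2,\hat v_3,\ \hat b_q\ (q\in Q_*)\,\rangle,
\end{align*}
and $w_\ell=\widehat{\eout}\cdot\hat s^{\,\ell}$. The three subgroups do not depend on $\ell$.
\end{nota}

\begin{lm}\label{lm-yes}
If $\eout\in N_\ell+I_{m,m}R^E$ for every $m\geq1$, then $w_\ell\in\Cl_\M(H_1H_2H_3)$.
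\end{lm}

\begin{proof}
Let $\psi:F\to G$ be a homomorphism to a finite metabelian group of order $m$. The action of $G$ on $G'$ by conjugation factors through $G/G'$. So $G'$ is an $R$-module, with $z_i$ acting as conjugation by $\psi(\hat z_i)$, and $I_{m,m}$ annihilates it. Let $\pi:R^E\to G'$ be the $R$-linear map sending $e$ to $\psi(\hat e)$. Then $\psi(\hat y)=\pi(y)$ for all $y$, and the choice of generators gives $\pi(B_i)\subset\psi(H_i)$ for $i=1,2,3$.

By hypothesis there are $y_i\in B_i$ with $\pi(\eout)=\pi(y_1+y_2+s^\ell y_3)$. In multiplicative notation, this gives
$$\psi(w_\ell)=\pi(y_1)\cdot\big(\pi(y_2)\,\psi(\hat s)^\ell\big)\cdot\pi(y_3)\in\psi(H_1)\,\psi(H_2)\,\psi(H_3).\qedhere$$
\end{proof}

\begin{lm}\label{lm-no}
Let $p$ be a prime. If $w_\ell\in\Cl_{\M_p}(H_1H_2H_3)$, then $\eout\in N_\ell+I_{p,m}R^E$ for every $m\geq1$.
\end{lm}

\begin{proof}
Let $A\simeq(\Z/m)^9$ be written multiplicatively, with generators $z_1,\dots,z_9$, and put $z_i=1$ for $i>9$. Let $\bar B=R^E/I_{p,m}R^E$, and form the finite group $W=\bar B\rtimes A$.

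Let $U$ be the subgroup of index $h$ in $F$ where the exponent sum of $x_1$ is divisible by $h$. It contains $F'$, the $H_i$ and $w_\ell$. It is free on $x_1^h$ and the elements $x_1^jx_ix_1^{-j}$ with $2\leq i\leq n$ and $0\leq j<h$. Define $\varphi:U\to W$ by
$$x_1^h\mapsto z_1,\qquad x_2\mapsto z_2,\qquad x_1^{j(e)}x_2\,x_1^{-j(e)}\mapsto e\cdot z_2,\qquad x_1^jx_ix_1^{-j}\mapsto z_i\quad(i\geq3),$$
where $e\cdot z_2$ is the product in $W$ of the class of $e$ and of $z_2\in A$. Then $\varphi(\hat z_i)=z_i$, and $\varphi(\hat y)$ is the class of $y$ in $\bar B$ for every $y\in R^E$.

The composite $U\to W\to A$ sends an element with exponent sums $hk_1,k_2,\dots,k_n$ to $\prod z_i^{k_i}$, as one checks on the basis. Hence $\varphi(F')$ lies in the elementary abelian $p$-group $\bar B$, and $\ker\varphi$ contains the normal subgroup $F''(F')^p$ of $F$. The intersection $C$ of the $F$-conjugates of $\ker\varphi$ therefore satisfies $F/C\in\M_p$. The hypothesis gives $w_\ell\in H_1H_2H_3C$, so
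$$\varphi(w_\ell)\in\varphi(H_1)\,\varphi(H_2)\,\varphi(H_3).$$

Let $\bar B_i$ be the image of $B_i$ in $\bar B$. Put $A_1=\langle r,t,u_1,u_2,u_3\rangle$, $A_2=A$ and $A_3=\langle r,t,v_1,v_2,v_3\rangle$. Then $A_i$ normalises $\bar B_i$, and $\varphi(H_i)\subset\bar B_iA_i=A_i\bar B_i$. We can thus write, in $W$,
$$\eout\cdot s^\ell=(y_1g_1)(y_2g_2)(g_3y_3)\qquad\text{with }y_i\in\bar B_i,\ g_i\in A_i.$$
Projecting to $A$ gives $g_1g_2g_3=s^\ell$. In the module $\bar B$ we then have $\eout=y_1+g_1y_2+s^\ell y_3$. As $\bar B_2$ is a submodule, the right-hand side lies in the image of $N_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\M_p\subset\V\subset\M$, so that $\Cl_\M(L)\subset\Cl_\V(L)\subset\Cl_{\M_p}(L)$ for all $L\subset F$. Let $\ell\neq p$ be a prime. If $\ell\notin\PP$, then $w_\ell\in\Cl_\V(H_1H_2H_3)$ by Proposition~\ref{pr-yes} and Lemma~\ref{lm-yes}. If $\ell\in\PP$, then $w_\ell\notin\Cl_\V(H_1H_2H_3)$ by Proposition~\ref{pr-no} and Lemma~\ref{lm-no}. The map $\ell\mapsto w_\ell$ is computable, and the set of primes outside $\PP$ is not recursively enumerable. The theorem follows.
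\end{proof}

\begin{rem}
\begin{enumerate}
\item For one subgroup, membership in the pro-metabelian closure is decidable \cite{MST}. We do not settle the case of two subgroups, and we have not tried to minimise the rank.
\item Lemma~\ref{lm-yes} uses the commutativity of $G'$ in an essential way. The argument says nothing about the pseudovariety of all finite solvable groups, for which the computability of closures is asked in \cite{MSW}.
\end{enumerate}
\end{rem}

\section{Applications}\label{s3}

We first return to monoids and languages. The only point to check is the standard removal of inverse letters.

\begin{cor}\label{cor-ker}
Let $\V$ be a pseudovariety with $\M_p\subset\V\subset\M$ for some prime $p$, for instance $\V=\M$. It is undecidable whether a regular language is $\V$-separable from the language consisting of the empty word. No algorithm computes the $\V$-kernel of a finite monoid.
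\end{cor}

\begin{proof}
Take $F$ and the $H_i$ as in Theorem~\ref{th1}, and let $w\in F$. Let $X$ be a basis of $F$ and $Y=X\sqcup\bar X$. Let $\nu:Y^*\to F$ send $x$ to $x$ and $\bar x$ to $x^{-1}$. Let $\Gamma_i$ be a bouquet of cycles, with edges labelled in $X$, spelling the generators of $H_i$. An edge labelled $x$ is read as $\bar x$ when crossed backwards. Attach to $\Gamma_1$ a path spelling $w^{-1}$ and ending at the base point.

Let $L_1\subset Y^*$ be the set of labels of all walks from the origin of this path to the base point. For $i=2,3$, let $L_i$ be the set of labels of all closed walks at the base point of $\Gamma_i$. The language $L=L_1L_2L_3$ is regular and computable from $w$, and $\nu(L)=w^{-1}H_1H_2H_3$.

We claim that $w\in\Cl_\V(H_1H_2H_3)$ if and only if $1\in\psi(L)$ for every morphism $\psi:Y^*\to G$ with $G\in\V$. The condition is sufficient, as one sees from the morphisms which factor through $\nu$. Conversely, given $\psi$, let $\psi_0:F\to G$ agree with $\psi$ on $X$. Replacing each letter $\bar x$ by $\bar x(x\bar x)^{|G|-1}$ sends $L$ into $L$, and $\psi$ maps this last word to $\psi(x)^{-1}$. Hence $\psi_0\nu(L)\subset\psi(L)$, which proves the claim.

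The condition of the claim says that $L$ is not $\V$-separable from the empty word. By~(\ref{eq-ker}), it also says that $\eta(L)$ meets $\K_\V(S)$, where $\eta:Y^*\to S$ is the syntactic morphism of $L$. Both assertions now follow from Theorem~\ref{th1}.
\end{proof}

In particular, $\M$ is not hyperdecidable in the sense of Almeida \cite{Alm}, since that property implies the computability of kernels.

We turn to the positive part of Theorem~\ref{th2}. The next lemma is a special case of a dichotomy of Groves \cite{Gro}; we include a short proof.

\begin{lm}\label{lm-gro}
Let $\mathfrak{V}$ be a variety of metabelian groups which contains $(\Z/p)\wr\Z$ for no prime $p$. Then its finitely generated groups are virtually nilpotent.
\end{lm}

\begin{proof}
Consider the free group of $\mathfrak{V}$ on $x,y,z$, and let $T$ act on its derived subgroup as conjugation by $z$. Let $\mathfrak{a}\subset\Z[T^{\pm1}]$ be the annihilator of $[x,y]$. Substituting $z^i$ for $z$ shows that $f(T)\in\mathfrak{a}$ implies $f(T^i)\in\mathfrak{a}$.

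Suppose that $\mathfrak{a}\subset(p)$ for a prime $p$. Then no $z^i$ with $i\neq0$ centralises $[x,y]$. So $[x,y]$ and $z$ generate $(\Z[T^{\pm1}]/\mathfrak{a})\rtimes\Z$, which maps onto $(\Z/p)\wr\Z$. This is excluded. Hence, for every field $k$, some $f\in\mathfrak{a}$ has non-zero image in $k[T^{\pm1}]$.

If $\theta\in k^\times$ is a zero of $\mathfrak{a}$, all its powers are roots of this $f$, so $\theta$ is a root of unity. Applying this to the finitely many minimal primes over $\mathfrak{a}$, we find $m,c\geq1$ with $(T^m-1)^c\in\mathfrak{a}$. If $G\in\mathfrak{V}$ is generated by $g_1,\dots,g_n$, the commuting operators $g_i^m-1$ are therefore nilpotent on $G'$. So the subgroup of finite index generated by $G'$ and the $g_i^m$ is nilpotent.
\end{proof}

We shall use the following known results.
\begin{itemize}
\item[(a)] It is decidable whether a finite system of polynomial equations over $\Z$ has a solution modulo every positive integer (Ax \cite{Ax1,Ax2}).
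\item[(b)] A finitely generated torsion-free nilpotent group embeds in a group of unitriangular integer matrices. On any group of such matrices, the profinite topology is the congruence topology (\cite{Seg}, Chapters~4 and~5).
\item[(c)] From finitely many unitriangular integer matrices one can compute a finite presentation, on these generators, of the group they generate \cite{BCRS}.
\end{itemize}

\begin{pr}\label{pr-dec}
Let $\mathfrak{V}$ be a variety of solvable groups, defined by finitely many laws, whose finitely generated groups are virtually nilpotent. Let $\V$ be the class of its finite members. It is decidable, given an element $w$ and a rational subset $L$ of a free group $F$ of finite rank, whether $w\in\Cl_\V(L)$.
\end{pr}

\begin{proof}
We may assume $w=1$. As in \cite{PR}, one computes a finite union of sets $gK_1\cdots K_d$, with $g\in F$ and the $K_i$ finitely generated subgroups, which has the same image as $L$ in every finite group. Indeed, such unions are stable under union and product. In a finite group, generating a submonoid is the same as generating a subgroup, and the subgroup generated by such a union is generated by its elements $g$ and its subgroups $K_i$. So we may assume $L=gK_1\cdots K_d$.

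The condition $1\notin\Cl_\V(L)$ is recursively enumerable, since we can list the homomorphisms from $F$ to groups of $\V$. We show that the opposite condition is also recursively enumerable. Let $G$ be the largest quotient of $F$ in $\mathfrak{V}$. Then $1\in\Cl_\V(L)$ means that $1$ lies in the profinite closure of the image of $L$ in $G$.

Call a {\em sample} a subset of $L$ of the form
$$g\cdot k_1^{j_1}\langle k_1^e\rangle\cdots k_N^{j_N}\langle k_N^e\rangle,$$
where $e\geq1$ and the list $k_1,\dots,k_N$ consists of elements of $K_1$, followed by elements of $K_2$, and so on. Moving the $k_i^{j_i}$ to the left, we write it as $y_0\langle y_1\rangle\cdots\langle y_N\rangle$, with $y_i$ conjugate to $k_i^e$ for $i\geq1$. A {\em certificate} is a sample together with unitriangular integer matrices $Y_0,\dots,Y_N$ such that:
\begin{itemize}
\item[(i)] sending $Y_i$ to the image of $y_i$ defines a homomorphism $\langle Y_0,\dots,Y_N\rangle\to G$;
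\item[(ii)] for every $m\geq1$ there are integers $n_i$ with $Y_0Y_1^{n_1}\cdots Y_N^{n_N}\equiv\mathrm{Id}\pmod m$.
\end{itemize}
Condition (i) is recursively enumerable, by (c) and because the kernel of $F\to G$ is. The entries of the matrix in (ii) are computable polynomials in the $n_i$ with rational coefficients. After clearing denominators, (a) shows that (ii) is decidable. So we can enumerate the certificates.

Suppose that a certificate exists. By (b), the identity lies in the profinite closure of $Y_0\langle Y_1\rangle\cdots\langle Y_N\rangle$. Homomorphisms are continuous for profinite topologies, so (i) gives $1\in\Cl_\V(L)$.

Conversely, suppose that $1\in\Cl_\V(L)$. The group $G$ is polycyclic and has a torsion-free nilpotent normal subgroup $G_0$ of finite index $e$. The image of each $K_i$ is a product of finitely many cyclic subgroups. So the image of $L$ is the union of the images of finitely many samples with this exponent $e$, and $1$ lies in the closure of one of these. For that sample, $y_1,\dots,y_N$ map into $G_0$. So does $y_0$, because $G_0$ is open. The topology induced on $G_0$ is its own profinite topology. An embedding of $G_0$ as in (b) therefore provides matrices satisfying (i) and (ii).
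\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Assertion 3 implies 1 and 2, by (\ref{eq-ker}) and (\ref{eq-sep}). The group $(\Z/p)\wr\Z$ generates the variety of all extensions of an elementary abelian $p$-group by an abelian group (\cite{Neu}, Chapter~2). So if 4 fails, then $\M_p\subset\V\subset\M$ for some $p$, and both 1 and 2 fail by Corollary~\ref{cor-ker}. Lemma~\ref{lm-gro} shows that 4 implies 5. Finally, every variety of metabelian groups is defined by finitely many laws (Cohen \cite{Coh}), so 5 implies 3 by Proposition~\ref{pr-dec}.
\end{proof}

Lastly, the metabelian case carries over to every larger derived length. Let $\mathbf{S}_d$ be the pseudovariety of finite solvable groups of derived length at most $d$.

\begin{cor}
For $d\geq1$, the $\mathbf{S}_d$-kernel of a finite monoid is computable if and only if $d=1$.
\end{cor}

\begin{proof}
The case $d=1$ is Delgado's theorem \cite{Del}, and $d=2$ is Corollary~\ref{cor-ker}. Let $d\geq3$, let $F$ be free of rank $2$, and put $D=F^{(d-2)}$. This group has infinite rank, so the Cayley graph of $F/D$ has a finite connected subgraph $\Delta$, containing the origin, whose fundamental group $F_0\subset D$ has rank at least $9$. Since $F/D$ is residually finite \cite{Gru}, $\Delta$ embeds in the Cayley graph of a finite quotient $F/U$ with $U\supset D$. Then $F_0$ is a free factor of $U$.

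A homomorphism from $F$ to a group of $\mathbf{S}_d$ maps $F_0$ to a metabelian group. Conversely, a homomorphism from $F_0$ to a finite metabelian group extends to $U$. The kernel of the extension has finite index in $F$ and contains $U''\supset F^{(d)}$, so it is open in the pro-$\mathbf{S}_d$ topology. This topology therefore induces the pro-metabelian topology on $F_0$. By Theorem~\ref{th1}, some product of three finitely generated subgroups of $F$ has a non-recursive pro-$\mathbf{S}_d$ closure. The proof of Corollary~\ref{cor-ker} now applies.
\end{proof}

\end{document}
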